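\documentclass[11pt, reqno]{amsart}
\usepackage{amsfonts,amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\B}{\mathbb B}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\ddb}{\sqrt{-1}\,\partial\bar\partial}

\title[Holomorphic functions on ball-fiber bundles]{Weighted $L^p$ holomorphic functions on ball-fiber bundles and the Shafarevich dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $M$ be a compact K\"ahler manifold, $\rho\colon\pi_1(M)\to PU(N,1)$ a Zariski dense representation and $\Omega:=M\times_\rho\B^N$. We prove that $\Omega$ carries a nonconstant holomorphic function if and only if the Shafarevich dimension of $\rho$ is at most $N$. In that case, for each $1\le p\le\infty$, the weighted space $A^p_\alpha(\Omega)$ has infinite dimension for large $\alpha$. Neither discreteness nor the existence of an equivariant holomorphic map is assumed. We obtain the corresponding criterion for every non-elementary representation, which settles a question of Lee and Seo for all such bundles. Both alternatives occur for every $N$, and the weight $\alpha$ cannot be bounded in terms of the dimensions.
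\end{abstract}

\maketitle

\section{Introduction}

For a connected compact K\"ahler manifold $M$ of dimension $n$, denote by $\widetilde M$ its universal covering and by $\Gamma$ its fundamental group. A representation $\rho\colon\Gamma\to PU(N,1)=\operatorname{Aut}(\B^N)$ defines the ball-fiber bundle
$$
\Omega=M\times_\rho\B^N:=(\widetilde M\times\B^N)/\Gamma,
$$
and every holomorphic $\B^N$-bundle over $M$ has this form. It is a smoothly bounded domain in the compact manifold $M\times_\rho\mathbb P^N$. Fix a smooth volume form $dV$ on the latter and a defining function $\delta$ which is positive on $\Omega$. For $\alpha\ge0$ and $1\le p<\infty$ put
\begin{align*}
A^p_\alpha(\Omega)&:=\Big\{f\in\mathcal O(\Omega):\int_\Omega|f|^p\delta^\alpha\,dV<\infty\Big\},\\
A^\infty_\alpha(\Omega)&:=\Big\{f\in\mathcal O(\Omega):\sup_\Omega\delta^\alpha|f|<\infty\Big\}.
\end{align*}
The definitions and the mean value inequality give
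\begin{equation}\label{inclusions}
A^\infty_\alpha(\Omega)\subset A^p_{p\alpha}(\Omega),\qquad A^p_\alpha(\Omega)\subset A^\infty_{\alpha+2(n+N)}(\Omega).
\end{equation}
The {\it Shafarevich dimension} $s(\rho)$ of Campana \cite{Campana} and Koll\'ar \cite{Kollar} is defined as follows: $n-s(\rho)$ is the largest dimension of an irreducible compact analytic subset through a very general point of $\widetilde M/\ker\rho$.

We show that this integer decides whether $\Omega$ has holomorphic functions.

\begin{theorem}\label{main}
Let $M$ be a compact K\"ahler manifold, let $\rho\colon\Gamma\to PU(N,1)$ be Zariski dense, and let $\Omega:=M\times_\rho\B^N$. The following are equivalent.
\begin{enumerate}
\item $\Omega$ admits a nonconstant holomorphic function.
\item For each $1\le p\le\infty$ one has $\dim A^p_\alpha(\Omega)=\infty$ for all large $\alpha$.
\item $s(\rho)\le N$.
\end{enumerate}
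\end{theorem}

Condition (3) holds in particular if $n\le N$. By the factorization theorem of Zuo \cite{Zuo}, it also holds if $M$ is projective and $\rho$ is not rigid in $PGL(N+1,\C)$.

More generally, call $\rho$ {\it non-elementary} if $\rho(\Gamma)$ has no finite orbit in $\overline{\B^N}$. There is then a smallest nonempty complete totally geodesic submanifold $X\subset\B^N$ which is invariant under $\rho(\Gamma)$. After a conjugation,
$$
X=\B^k\quad(1\le k\le N)\qquad\text{or}\qquad X=\B^k\cap\R^k\quad(2\le k\le N),
$$
and $\rho$ is Zariski dense exactly when $X=\B^N$ (see \cite[\S4.4]{CG}). Let $\rho_0$ be the action of $\Gamma$ on $\B^k$, and write $w=(w',w'')\in\C^k\times\C^{N-k}$. If $X=\B^2\cap\R^2$ and $N\ge3$, the stabilizer of $X$ is $O^+(2,1)\times U(N-2)$, and the map
$$
\kappa\colon\B^N\to\B^{N-2},\qquad \kappa(w):=w''\big/\sqrt{1-w_1^2-w_2^2},
$$
is equivariant for the projection to $U(N-2)$. In this case we denote by $K$ the closure of the image of $\Gamma$ in $U(N-2)$.

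\begin{theorem}\label{general}
Let $M$ be a compact K\"ahler manifold and let $\rho\colon\Gamma\to PU(N,1)$ be non-elementary.
\begin{enumerate}
\item If $2s(\rho_0)\le\dim_\R X$, then for some $\alpha$ the space $A^\infty_\alpha(\Omega)$ has infinite dimension and contains $s(\rho_0)+k$ functions with generically independent differentials.
\item If $2s(\rho_0)>\dim_\R X$, then $\mathcal O(\Omega)=\C$, unless $X=\B^2\cap\R^2$ and $N\ge3$. In that case $\mathcal O(\Omega)=\kappa^*\mathcal O(\B^{N-2})^K$.
\end{enumerate}
In particular, conditions {\rm(1)} and {\rm(2)} of Theorem~\ref{main} are equivalent for every non-elementary $\rho$.
\end{theorem}

The next theorem shows that condition (3) can fail and that the weights are needed. Here $A^2_{-1}(\Omega)$ is the Hardy space, which contains all bounded holomorphic functions (see \S\ref{Hardy section}).

\begin{theorem}\label{sharp}
Let $N\ge1$.
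\begin{enumerate}
\item For $N<n\le2N$ there are a projective manifold of dimension $n$ and a Zariski dense $\rho$ with $\mathcal O(\Omega)=\C$.
\item For $1\le n\le N$ and any $\alpha\ge0$ there are a projective manifold of dimension $n$ and a Zariski dense $\rho$ with $s(\rho)=n$ such that $A^p_\alpha(\Omega)=\C$ for all $1\le p\le\infty$.
\item If $\rho$ is Zariski dense and $s(\rho)=N\ge2$, then $A^2_{-1}(\Omega)=\C$.
\end{enumerate}
\end{theorem}

These results concern a question of Lee and Seo \cite[Question 1.3]{LS}, who asked whether nonconstant weighted $L^p$ holomorphic functions exist on all ball-fiber bundles with compact K\"ahler base. Irrational rotations of the fiber give examples without holomorphic functions, as in Grauert \cite{Grauert} and Deng--Forn\ae ss \cite{DF}, so the substantial case is that of non-elementary monodromy. Theorem~\ref{general} answers the question completely in that case. We do not classify the elementary bundles, which behave differently (Remark~\ref{elementary}), and we do not determine the smallest admissible $\alpha$.

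The pseudoconvexity of $\Omega$ is well understood. Diederich--Ohsawa \cite{DO} for $N=1$ and Seo \cite{Seo} for reductive $\rho$ obtained plurisubharmonic exhaustions from harmonic maps. Adachi--Lee--Seo \cite{ALS} proved that $\Omega$ is $1$-convex when $M$ is a curve and the harmonic section has rank two somewhere. Takakura \cite{Takakura} characterized the Stein ball bundles over curves, and those with reductive monodromy over any compact K\"ahler manifold. These results give no growth estimates, and they do not decide whether a bundle that is not $1$-convex has holomorphic functions.

Functions with controlled growth were constructed by Adachi \cite{Adachi} for the uniformizing representation of a compact Riemann surface. Lee and Seo treated compact ball quotients \cite{LS1}, and then representations admitting an equivariant totally geodesic holomorphic embedding of $\widetilde M$ \cite{LS}. In these cases explicit series give every weight $\alpha>-1$ in $L^2$, as well as density in $\mathcal O(\Omega)$. Theorem~\ref{sharp}(2) shows that no such uniform range exists in general.

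Our main step compares $s(\rho_0)$ with the complex rank of the equivariant harmonic map. If the rank is smaller, the fibers of this map are recurrent. Their holonomy then forces the map, and every holomorphic function on $\Omega$, to be infinitesimally invariant under all isometries of $X$. Otherwise we construct a singular weight of logarithmic growth with uniformly positive Levi form, and solve $\bar\partial$. The study of these fibers goes back to Mok's factorization theorem for discrete representations \cite{Mok}. Related dichotomies were proved by Corlette--Simpson \cite{CS} for rank two local systems and by Touzet \cite{Touzet} for codimension one foliations. For integral variations of Hodge structure, rank statements of this kind also follow from the Ax--Schanuel theorem \cite{BT}. The proof of Theorem~\ref{sharp} uses ideas of L\'arusson \cite{Larusson} and Garnett \cite{Garnett}.

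\section{Holonomy of the harmonic map}\label{holonomy section}

In this section $\rho$ is non-elementary, $s:=s(\rho_0)$ and $M_0:=\widetilde M/\ker\rho_0$. Since $\rho_0(\Gamma)$ is infinite, $s\ge1$.

\subsection{Preliminaries}

Let $\omega_M$ be a K\"ahler form on $M$ and put $\omega_\B:=-\ddb\log(1-|w|^2)$. The form $\omega_\B$ descends from $\widetilde M\times\B^N$ to $\Omega$, and $\omega:=\omega_M+\omega_\B$ is a complete K\"ahler metric there. The function
$$
\delta(z,w):=\frac{(1-|z|^2)(1-|w|^2)}{|1-z\cdot\bar w|^2}
$$
is invariant under the diagonal action of $PU(N,1)$.

Let $G_X\subset PU(N,1)$ be the stabilizer of $X$. Its Lie algebra is $\mathfrak g\oplus\mathfrak k$. Here $\mathfrak g$ is the simple algebra $\mathfrak{su}(k,1)$ or $\mathfrak{so}(k,1)$ of Killing fields of $X$, and $\mathfrak k$ is the Lie algebra of the compact group which fixes $X$ pointwise. If $V\subset\C^{N+1}$ is the subspace of dimension $k+1$ corresponding to $\B^k$, then $\mathfrak g$ acts in the standard way on $V$ and trivially on $V^\perp$. An automorphism of $\B^k$ is determined by its restriction to $X$. The Zariski closure of the image of $\Gamma$ in $\operatorname{Isom}(X)$ contains the identity component \cite[\S4.4]{CG}. Hence
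\begin{equation}\label{irreducible}
\text{$\Gamma$ acts irreducibly on $\mathfrak g$,}
\end{equation}
and $X$ does not change when $\Gamma$ is replaced by a subgroup of finite index.

By \cite{Campana} there is a meromorphic fibration of $M$ over a base of dimension $s$ such that $\rho_0$ has finite image on the fundamental group of the general fiber. The number $s$ is unchanged by modifications and by finite unramified coverings. The following consequence is standard (cf. \cite{CCE}).

\begin{lemma}\label{factorization}
There are a finite unramified covering $M_1\to M$, a modification $M'\to M_1$, and a holomorphic surjection $q\colon M'\to S$ with connected fibers, such that $M'$ and $S$ are compact K\"ahler manifolds, $\dim S=s$, and $\rho_0|_{\pi_1(M')}=\rho_S\circ q_*$ for a representation $\rho_S$ of $\pi_1(S)$.
\end{lemma}

\begin{proof}
By Selberg's lemma we may choose $M_1$ so that $\rho_0(\pi_1(M_1))$ is torsion-free. Let $q$ be a holomorphic model, with smooth K\"ahler source and target, of the above fibration for $M_1$. Then $\rho_0$ is trivial on the general fiber, so it descends to $\pi_1(S^\circ)$, where $S^\circ$ is the set of regular values of $q$.

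Let $D$ be a prime divisor contained in $S\setminus S^\circ$. Take a small general disc in $M'$ transverse to a component of $q^{-1}(D)$ which maps onto $D$. Its boundary is null-homotopic in $M'$ and maps to a positive power of a meridian of $D$. The monodromy of this meridian is therefore torsion, hence trivial. Thus the representation descends to $\pi_1(S)$.
\end{proof}

\subsection{The foliation defined by the harmonic map}\label{foliation section}

By Corlette's theorem \cite{Corlette} there is an equivariant harmonic map $h\colon\widetilde M\to X$. We use the following results of Siu, Sampson and Carlson--Toledo \cite{Siu, Sampson78, Sampson86, CT}.
\begin{itemize}
\item $h$ is pluriharmonic, hence real analytic, and $\partial h$ is a holomorphic bundle map from $T^{1,0}\widetilde M$ to $h^*(TX\otimes\C)$.
\item If $\partial h$ has rank at least two somewhere, then $X=\B^k$ and $h$ is holomorphic or antiholomorphic.
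\item If $dh$ has real rank at most one everywhere, then $h(\widetilde M)$ lies in a geodesic.
\end{itemize}
The last case is excluded because $\rho$ is non-elementary. Let $r\ge1$ be the generic rank of $\partial h$. It follows that the generic real rank of $dh$ is $2r$, and so
\begin{equation}\label{rank bound}
2r\le\dim_\R X.
\end{equation}
From now on the defining function of $\Omega$ is $\delta([x,w]):=\delta(h(x),w)$.

Define a smooth semipositive $(1,1)$-form $\eta$ on $M$ by
$$
\eta(v,Jv):=\tfrac12\big(|dh(v)|^2+|dh(Jv)|^2\big).
$$
It equals $\pm h^*\omega_\B$ if $h$ is holomorphic or antiholomorphic. Let $M^\circ$ be the Zariski open set where $\partial h$ has rank $r$, and let $M_0^\circ$ and $\widetilde M^\circ$ be its preimages in $M_0$ and $\widetilde M$. On $M^\circ$, the kernel of $\partial h$ is a holomorphic subbundle $\mathcal F$. As a real distribution it agrees with $\ker dh$ on a dense open set, so it is a holomorphic foliation of codimension $r$. In a foliation chart, $h$ and $\eta$ depend only on the transverse variable, and $\eta$ is positive on the transversal.

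\begin{lemma}\label{leafwise constant}
For $f\in\mathcal O(\Omega)$ and $w\in\B^N$, the function $f(\cdot,w)$ is constant on the leaves of $\mathcal F$ in $\widetilde M^\circ$.
\end{lemma}

\begin{proof}
We may assume $r<n$. Let $\chi\ge0$ be smooth on $[0,1]$ and zero near $0$. Then $\Xi:=\chi(\delta)\,\eta^r\wedge\omega_\B^N$ is a smooth form with compact support in $\Omega$. Over a foliation chart with transverse variable $t$, it is the pull-back of a form of top degree in $(t,w)$. Hence it is closed over $M^\circ$, and so everywhere. By Stokes' theorem,
\begin{align*}
0&=\int_\Omega\ddb|f|^2\wedge\Xi\wedge\omega_M^{n-r-1}\\
&=\int_\Omega\sqrt{-1}\,\partial f\wedge\overline{\partial f}\wedge\Xi\wedge\omega_M^{n-r-1}.
\end{align*}
At a point over $M^\circ$ with $\chi(\delta)>0$, the integrand is a positive multiple of $\big|\partial f|_{\mathcal F}\big|^2$. Since $\chi$ is arbitrary, the lemma follows.
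\end{proof}

\begin{lemma}\label{infinite volume}
If $r<s$, the leaf through almost every point of $M_0^\circ$ has infinite volume.
\end{lemma}

\begin{proof}
Let $L$ be a leaf of finite volume. It contains only finitely many plaques of any relatively compact foliation chart, so it is a closed submanifold of $M_0^\circ$. By Bishop's extension theorem \cite{Bishop}, its closure $\overline L$ is an irreducible analytic subset of $M_0$ of dimension $n-r$.

Since $M_0$ covers a compact manifold, Lelong's inequality gives a uniform positive lower bound for the volume of $\overline L$ in unit balls centered on $\overline L$. Thus $\overline L$ is compact. As $n-r>n-s$, it contains no very general point of $M_0$.
\end{proof}

\subsection{Infinitesimal symmetries}

In this subsection we assume $r<s$ and fix $f\in\mathcal O(\Omega)$, possibly constant.

Choose $x_0\in\widetilde M$ where $dh$ has rank $2r$, and put $o:=h(x_0)$. Choose a foliation chart around $x_0$, with connected plaques, whose transversal $T$ is embedded by $h$. For $\varepsilon>0$ small and $0<c\le4$, the set
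$$
\Sigma_c:=h(T)\cap B(o,c\varepsilon)
$$
is a connected closed real analytic submanifold of the open geodesic ball $B(o,c\varepsilon)\subset X$. We give it the complex structure of $T$ and write $\Sigma:=\Sigma_4$. Let $U_c$ be the union of the plaques which $h$ maps into $\Sigma_c$. By Lemma~\ref{leafwise constant},
$$
f(x,w)=F(h(x),w)\qquad\text{on }U_4\times\B^N
$$
for some $F\in\mathcal O(\Sigma\times\B^N)$.

We call $a\in G_X$ a {\it symmetry over} an open set $O\subset\Sigma$ if $a$ maps $O$ holomorphically into $\Sigma$ and $F(az,aw)=F(z,w)$ on $O\times\B^N$.

\begin{lemma}\label{symmetries}
There are a nonempty open set $\Sigma'\subset\Sigma$ and symmetries $c_j$ over $\Sigma'$ such that $c_j\to1$ and $c_j|_X\ne\operatorname{id}$.
\end{lemma}

\begin{proof}
Let $W\subset M_0^\circ$ be the union of the leaves which meet the image of $U_1$. It is open, and $h\colon W\to\Sigma_1$ is a holomorphic submersion whose fibers are these leaves. On $W$, the form $\eta^r$ is the pull-back of a volume form on $\Sigma_1$. By Fubini's theorem and Lemma~\ref{infinite volume},
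$$
\int_W\eta^r\wedge\omega_M^{n-r}=\infty .
$$
The same form has finite integral over $M$. Every fiber of $W\to M$ has at most as many points as the set
$$
H:=\{g\in\rho_0(\Gamma):gW\cap W\ne\emptyset\}.
$$
Therefore $H$ is infinite.

Let $g\in H$. Lifting a leafwise path, we find $\gamma\in\Gamma$ with $\rho_0(\gamma)=g$ and a leaf in $\widetilde M^\circ$ which meets both $\gamma U_1$ and $U_1$. The holonomy along this path is a holomorphic map $\phi\colon O\to\Sigma_1$, defined on a nonempty open set $O\subset\Sigma_1$. For $z\in O$, the $\gamma$-translate of the plaque over $z$ lies in the same leaf as the plaque over $\phi(z)$. Put $a:=\rho(\gamma)$. Since $h$ is equivariant, $f$ is invariant, and both are constant on leaves,
$$
\phi(z)=az,\qquad F(az,aw)=F(z,w)\qquad(z\in O,\ w\in\B^N).
$$
In particular $d(o,ao)<2\varepsilon$, and so $a\Sigma_2\subset B(o,4\varepsilon)$. As $\Sigma$ is closed and real analytic in this ball and $\Sigma_2$ is connected, analytic continuation shows that $a$ is a symmetry over $\Sigma_2$.

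We have obtained symmetries $a_j$ over $\Sigma_2$ with distinct restrictions to $X$. They lie in the compact set $\{a\in G_X:d(o,ao)\le2\varepsilon\}$, so we may assume $a_j\to a_\infty$. Then $a_\infty\Sigma_2\subset B(o,4\varepsilon)$, and $a_\infty$ is again a symmetry over $\Sigma_2$. Take $\Sigma':=a_\infty\Sigma_2$ and $c_j:=a_ja_\infty^{-1}$, omitting at most one index.
\end{proof}

Let $\mathfrak h$ be the Lie algebra of all $\xi\in\mathfrak g\oplus\mathfrak k$ with the following properties:
\begin{enumerate}
\item[(a)] the Killing field $\xi$ is tangent to $\Sigma$;
\item[(b)] its restriction to $\Sigma$ is the real part of a holomorphic vector field;
\item[(c)] the diagonal field $(\xi,\xi)$ on $\Sigma\times\B^N$ annihilates $F$.
\end{enumerate}
By analyticity it suffices to check these over a nonempty open subset of $\Sigma$.

\begin{lemma}\label{Lie algebra}
$\mathfrak h$ contains $\mathfrak g$.
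\end{lemma}

\begin{proof}
We first show that $\mathfrak h\not\subset\mathfrak k$, arguing as in Cartan's closed subgroup theorem. Choose a linear complement $\mathfrak m$ of $\mathfrak h$. For large $j$ write $c_j=\exp(Y_j)\exp(Z_j)$, with $Y_j\in\mathfrak m$ and $Z_j\in\mathfrak h$ tending to $0$. Fix a nonempty open set $\Sigma''\Subset\Sigma'$. For large $j$, $\exp(-Z_j)$ is a symmetry over $\Sigma''$ which maps $\Sigma''$ into $\Sigma'$. Hence $\exp(Y_j)$ is a symmetry over $\Sigma''$.

Suppose $Y_j\ne0$ for infinitely many $j$, and let $Y\in\mathfrak m$ be a limit of $Y_j/|Y_j|$. In local coordinates, the difference quotients $(\exp(Y_j)-\operatorname{id})/|Y_j|$ converge locally uniformly to the field $Y$ along a subsequence. So $Y$ satisfies (a)--(c) over $\Sigma''$, which contradicts $\mathfrak h\cap\mathfrak m=0$. Thus $c_j=\exp(Z_j)$ for large $j$. Since $c_j|_X\ne\operatorname{id}$, we have $Z_j\notin\mathfrak k$.

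Next we show that $\mathfrak h$ is invariant under $\operatorname{Ad}\rho(\Gamma)$. Let $\xi\in\mathfrak h$. The exterior product of $\xi\circ h$ with any $2r$ vectors in the image of $dh$ vanishes on $U_4$, hence on $\widetilde M$. So wherever $dh$ has rank $2r$, there is a unique section $\tilde\xi$ of $T\widetilde M/\mathcal F$ with $dh(\tilde\xi)=\xi\circ h$. By Cramer's rule, $\tilde\xi$ is locally on $\widetilde M^\circ$ the quotient of a real analytic section by a real analytic function. Conditions (b) and (c) read
$$
\bar\partial\tilde\xi^{1,0}=0,\qquad(\tilde\xi,\xi)f=0 .
$$
After clearing denominators, these are real analytic identities on the connected manifolds $\widetilde M^\circ$ and $\widetilde M^\circ\times\B^N$. They hold over $U_4$, hence over $\gamma U_4$ for each $\gamma\in\Gamma$. Pulling back by $\gamma$ gives $\operatorname{Ad}\rho(\gamma)^{-1}\xi\in\mathfrak h$.

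By \eqref{irreducible}, the projection $\mathfrak h\to\mathfrak g$ is therefore surjective. It has a section by Levi's theorem. The $\mathfrak k$-component of this section is a homomorphism from a noncompact simple Lie algebra to a compact one, so it is zero. Hence $\mathfrak g\subset\mathfrak h$.
\end{proof}

\begin{proposition}\label{Liouville}
Suppose that $r<s$. Then $2r=\dim_\R X$, and $\mathcal O(\Omega)$ is as described in Theorem~\ref{general}{\rm(2)}.
\end{proposition}

\begin{proof}
By Lemma~\ref{Lie algebra}, all Killing fields of $X$ are tangent to $\Sigma$. So $\Sigma$ is open in $X$ and $2r=\dim_\R X$. If $X$ is real hyperbolic, then $r=1$ and hence $k=2$.

The complex structure of $\Sigma$ commutes with the isotropy algebras, so it is one of the two invariant complex structures of $X$. Thus $\Sigma$ is holomorphically and $\mathfrak g$-equivariantly an open subset of a compact manifold $\check X$. If $X=\B^k$, then $\check X$ is $\mathbb P(V)$ or $\mathbb P(V^*)$. If $X=\B^2\cap\R^2$, then $\check X$ is the conic $\{Q=0\}\subset\mathbb P(V)$, where $Q(v):=v_0^2-v_1^2-v_2^2$.

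Expand $F$ in the homogeneous coordinates $(v,v'')\in V\oplus V^\perp$ of $w$:
$$
F(z,[v:v''])=\sum_IF_I(z,v)\,(v'')^I .
$$
Here $F_I$ is holomorphic for $z\in\Sigma$ and $v$ in the cone over $\B^k$, and it is homogeneous of degree $-|I|$ in $v$. Each $F_I$ is annihilated by $\mathfrak g$. Being holomorphic, it is annihilated by the holomorphic vector fields of $\mathfrak g\otimes\C$ on $\check X\times V$.

Let $X=\B^k$. The group $SL(V)$ acts transitively on the pairs consisting of a line and a vector outside it, and likewise with a hyperplane in place of the line. So it has a dense open orbit in $\check X\times V$, and each $F_I$ is constant. By homogeneity $F_I=0$ for $I\ne0$. Hence $F$ is constant, and so is $f$.

Let $X=\B^2\cap\R^2$. Identify $\check X$ with $\mathbb P^1$ and $\mathbb P(V)$ with its symmetric square. Since $PSL(2,\C)$ is triply transitive on $\mathbb P^1$, it has a dense open orbit in $\check X\times\mathbb P(V)$. The function $F_I(z,v)Q(v)^{|I|/2}$ is invariant and homogeneous of degree zero, so it is constant. If $N=2$, then $f$ is constant. If $N\ge3$, then $f=\varphi\circ\kappa$, where $\varphi(w''):=f(x_0,(0,w''))$. This holds on $U_4\times\B^N$, hence on $\widetilde M\times\B^N$. A function of this form is $\Gamma$-invariant exactly when $\varphi$ is $K$-invariant.
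\end{proof}

\section{Construction of holomorphic functions of polynomial growth}

In \S\ref{L2 section} and \S\ref{weight section}, $S$ is a compact K\"ahler manifold, $\rho_S\colon\pi_1(S)\to PU(k,1)$ is non-elementary, and $\Omega_S:=S\times_{\rho_S}\B^k$. The symbols $h$, $\eta$, $\delta$ and $\omega=\omega_S+\omega_\B$ refer to this bundle.

\subsection{$L^2$ interpolation}\label{L2 section}

By an {\it admissible weight} we mean a plurisubharmonic function $\Phi$ on $\Omega_S$, smooth outside a proper analytic subset, such that
$$
\Phi\le C(1-\log\delta),\qquad\ddb\Phi\ge\varepsilon\omega
$$
for some $C,\varepsilon>0$.

\begin{lemma}\label{interpolation}
If $\Omega_S$ has an admissible weight, then for some $\alpha$ the space $A^\infty_\alpha(\Omega_S)$ has infinite dimension and contains local coordinates at some point.
\end{lemma}

\begin{proof}
Let $d:=\dim\Omega_S$, and let $Z$ be a proper analytic subset outside which $\Phi$ is smooth. Since $S$ is compact and $\B^k$ is homogeneous, there is $r_0>0$ such that every $\omega$-ball of radius $r_0$ has centered coordinates $z$ in which $\omega$ is uniformly equivalent to the Euclidean metric.

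Let $P\subset\Omega_S\setminus Z$ be a finite $2r_0$-separated set. Cutting off $(d+1)\log|z|^2$ in the ball around each point of $P$, we get a compactly supported function $\ell\le0$ with these singularities. There is a constant $C_0$, independent of $P$, with
$$
\ddb\ell+\operatorname{Ric}\omega\ge-C_0\,\omega .
$$
Fix $m$ with $m\varepsilon\ge C_0+1$. With the extra weight $e^{-m\Phi-\ell}$, the anticanonical bundle of $\Omega_S$ has curvature at least $\omega$.

Let $f_0$ be smooth with compact support in $\Omega_S\setminus Z$, and holomorphic near $P$ with prescribed $1$-jets there. The manifold $\Omega_S$ is weakly pseudoconvex \cite[Theorem 4.1]{Seo}. We regard functions as $(d,0)$-forms with values in the anticanonical bundle. The $L^2$ existence theorem for singular metrics \cite[Corollary 5.3]{Demailly} then gives $u$ with
$$
\bar\partial u=\bar\partial f_0,\qquad\int_{\Omega_S}|u|^2e^{-m\Phi-\ell}\,\omega^d<\infty .
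$$
Near $P$ the function $u$ is holomorphic, and the poles of $\ell$ force its $1$-jets on $P$ to vanish. So $f:=f_0-u$ is holomorphic and has the prescribed jets. Since $\omega^d$ dominates a multiple of $dV$, we have $f\in A^2_{mC}(\Omega_S)$. The exponent does not depend on $P$, and $P$ can have arbitrarily many points. Now apply \eqref{inclusions}.
\end{proof}

\subsection{Existence of admissible weights}\label{weight section}

\begin{lemma}\label{Levi}
The function $\Psi(z,w):=\log\big(\delta(z,w)^{-1}-1\big)$ on $\B^k\times\B^k$ is plurisubharmonic, is smooth off the diagonal, and satisfies
$$
\ddb\Psi\ge\tfrac12\big(\omega_\B(z)+\omega_\B(w)\big).
$$
\end{lemma}

\begin{proof}
We have $\Psi=\log D-\log(1-|z|^2)-\log(1-|w|^2)$, where
$$
D:=|w-z|^2-|z\wedge w|^2 .
$$
By invariance it suffices to compute at $z=0$, $w=(t,0,\ldots,0)$ with $0<t<1$. Let the subscript $*$ denote the last $k-1$ components of a vector. Near this point,
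$$
\log D=\log|w_1-z_1|^2+\log\bigg(1+\Big|\frac{w_*-z_*}{w_1-z_1}\Big|^2-\Big|\frac{z\wedge w}{w_1-z_1}\Big|^2\bigg).
$$
Both quotients are holomorphic and vanish at the point. So the Levi form of $\log D$ on a tangent vector $(a,b)$ is $t^{-2}|b_*-a_*|^2-|a_*|^2$, and that of $\Psi$ is
$$
|a_1|^2+\frac{|b_1|^2}{(1-t^2)^2}+\frac{|b_*-a_*|^2}{t^2}+\frac{|b_*|^2}{1-t^2}.
$$
The second and fourth terms add up to the squared length of $b$ for $\omega_\B$. By the Cauchy--Schwarz inequality, the last two terms add up to at least $|a_*|^2$. Hence $\ddb\Psi$ dominates each of $\omega_\B(z)$ and $\omega_\B(w)$. The inequality extends across the diagonal, where $\Psi$ tends to $-\infty$.
\end{proof}

\begin{lemma}\label{holomorphic weight}
If $h$ is holomorphic or antiholomorphic, and is an immersion at some point, then $\Omega_S$ has an admissible weight.
\end{lemma}

\begin{proof}
The semipositive form $(k+1)\eta$ is the curvature of a line bundle on $S$, namely the pull-back of the canonical bundle of $\B^k$ by $h$ or by $\bar h$. It is positive somewhere, so this line bundle is big \cite{Siu84} and $S$ is projective. By Kodaira's lemma there is a quasi-plurisubharmonic function $v\le0$ on $S$, smooth outside a divisor, with
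$$
\eta+\ddb v\ge\varepsilon\omega_S
$$
for some $\varepsilon>0$.

If $h$ is holomorphic, put $\Phi:=2\Psi(h(x),w)+v(x)$. Then $\Phi\le-2\log\delta$, and Lemma~\ref{Levi} gives $\ddb\Phi\ge\varepsilon\omega_S+\omega_\B$. If $h$ is antiholomorphic, then $\log|1-w\cdot\overline{h(x)}|^2$ is pluriharmonic. Hence $-\ddb\log\delta=\eta+\omega_\B$, and $\Phi:=-\log\delta+v$ is admissible.
\end{proof}

The first paragraph of the next proof recovers the leafwise positivity theorem of Adachi--Lee--Seo \cite[Theorem 1.1]{ALS}.

\begin{lemma}\label{curve weight}
If $\dim S=1$, then $\Omega_S$ has an admissible weight.
\end{lemma}

\begin{proof}
Since $\rho_S$ is non-elementary, $S$ has genus at least two. Let $\omega_S$ be its Poincar\'e metric. In a flat trivialization,
$$
-\log\delta=-\log(1-|w|^2)+g(x,w),\qquad g:=\log\frac{|1-h(x)\cdot\bar w|^2}{1-|h(x)|^2},
$$
and $g$ is smooth up to $|w|=1$. For $|w|=1$, the function $g(\cdot,w)$ is the composition of $h$ with a positive multiple of a Busemann function. The Hessian of a Busemann function of the ball is semipositive, with kernel of real dimension one. As $h$ is harmonic, $g_{x\bar x}\ge0$ on $\partial\Omega_S$, with strict inequality wherever $dh$ has rank two. Choose a closed disc in $S$ on which $dh$ has rank two, and a smooth function $u$ on $S$ with $u_{x\bar x}>0$ outside the interior of this disc. For small $\epsilon>0$ we then have $(g+\epsilon u)_{x\bar x}>0$ on all of $\partial\Omega_S$.

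Put $\psi:=-\log\delta+\epsilon u$. The Euclidean length of a vector tangent to the fiber is at most $(1-|w|^2)^{1/2}$ times its length for $\omega_\B$. Therefore
$$
\ddb\psi=\omega_\B+(g+\epsilon u)_{x\bar x}\,\sqrt{-1}\,dx\wedge d\bar x+O(\delta^{1/2}),
$$
where the error is measured with $\omega$. So there are $c\in\R$ and $c_0>0$ with $\ddb\psi\ge c_0\omega$ on $\{\psi\ge c\}$. In particular $\Omega_S$ is $1$-convex. Let $R\colon\Omega_S\to Y$ be its Remmert reduction. Increasing $c$, we may assume that the exceptional set lies in $\{\psi<c\}$.

Let $\mathcal L$ be the anticanonical bundle of $\Omega_S$, with the metric induced by $\omega$. Its curvature is at most $-c_1\omega$ for some $c_1>0$. Apply Cartan's Theorem A to the coherent sheaf $R_*\mathcal L$ on the Stein space $Y$. This gives holomorphic sections $\sigma_1,\ldots,\sigma_m$ of $\mathcal L$ without common zeros on $\{c\le\psi\le c+3\}$. The function $v:=\log\sum|\sigma_i|^2$ satisfies $\ddb v\ge c_1\omega$.

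Choose a smooth $\chi$ equal to $1$ on $(-\infty,c+2]$ and supported in $(-\infty,c+3)$. Choose a smooth convex $\tau$ with $\tau=0$ on $(-\infty,c]$ and $\tau'=1$ on $[c+1,\infty)$. Then $\tau(\psi)$ is plurisubharmonic, and $\ddb\tau(\psi)\ge c_0\omega$ on $\{\psi\ge c+1\}$. Hence $\Phi:=\chi(\psi)v+C\tau(\psi)$ is admissible for large $C$.
\end{proof}

\subsection{Descent to $M\times_\rho\B^N$}

\begin{proof}[Proof of Theorems~\ref{main} and~\ref{general}]
Let $s:=s(\rho_0)$. If $2s>\dim_\R X$, then $r<s$ by \eqref{rank bound}, and Proposition~\ref{Liouville} gives Theorem~\ref{general}(2).

Suppose that $2s\le\dim_\R X$. Take $M_1$, $M'$, $q$ and $S$ from Lemma~\ref{factorization}, and let $h_S\colon\widetilde S\to X$ be an equivariant harmonic map. Its composition with a lift of $q$ is an equivariant pluriharmonic map for $M'$, with the same generic rank $r$. If $r<s$, Proposition~\ref{Liouville} applied to $M'$ would give $\dim_\R X=2r<2s$. Hence $r=s=\dim S$. If $s=1$, Lemma~\ref{curve weight} applies. If $s\ge2$, then $h_S$ is holomorphic or antiholomorphic, and Lemma~\ref{holomorphic weight} applies. By Lemma~\ref{interpolation}, some $A^\infty_\alpha(\Omega_S)$ has infinite dimension and contains $s+k$ functions with generically independent differentials.

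The projection $w\mapsto w'$ from $\B^N$ to $\B^k$ is equivariant, and $1-|w|^2\le1-|w'|^2$. Together with $q$ it gives a holomorphic surjection $M'\times_\rho\B^N\to\Omega_S$, and pull-back by this map preserves $A^\infty_\alpha$. Holomorphic functions descend along the modification $M'\times_\rho\B^N\to\Omega_1:=M_1\times_\rho\B^N$. Thus $A^\infty_\alpha(\Omega_1)$ has the same two properties.

Let $d$ be the degree of the covering $\Omega_1\to\Omega$. For $f\in A^\infty_\alpha(\Omega_1)$, let $e_1(f),\ldots,e_d(f)\in A^\infty_{d\alpha}(\Omega)$ be the elementary symmetric functions of the values of $f$ on the fibers. If $A^\infty_{d\alpha}(\Omega)$ had finite dimension, then $e_1(f)=\cdots=e_d(f)=0$ would be a finite system of homogeneous polynomial equations on an infinite dimensional complex vector space. It would have a nonzero solution, which is impossible because the equations imply $f^d=0$. Moreover, if $f_1,\ldots,f_{s+k}$ have generically independent differentials, they take only finitely many values over each fiber of the map $(e_i(f_j))_{i,j}$. So this map has generic rank at least $s+k$. This proves Theorem~\ref{general}(1).

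If $\mathcal O(\B^{N-2})^K\ne\C$ in the exceptional case of (2), then this algebra contains a nonconstant homogeneous polynomial. The powers of its pull-back by $\kappa$ are bounded and linearly independent. The last assertion of Theorem~\ref{general} now follows from \eqref{inclusions}. Theorem~\ref{main} is the case $X=\B^N$.
\end{proof}

\begin{remark}\label{elementary}
The last assertion of Theorem~\ref{general} fails for elementary representations, as a variant of Ohsawa's example \cite{Ohsawa} shows. Let $\Z^2$ act on $\C\times\{\operatorname{Im}w>0\}$ through the translations by $(1,1)$ and $(\sqrt{-1},\sqrt2)$. The quotient $\Omega$ is a disc bundle over an elliptic curve. It is also a Reinhardt domain in $\C^2/\Z^2\cong(\C^*)^2$ whose logarithmic image is a half-plane, so it is Stein.

The torus action extends to $\overline\Omega$. Hence every monomial occurring in the Laurent series of a function in $A^\infty_\alpha(\Omega)$ lies in $A^\infty_\alpha(\Omega)$. The monomials are $\exp(2\pi\sqrt{-1}(ax+bw))$ with $a+b\in\Z$ and $\sqrt{-1}\,a+\sqrt2\,b\in\Z$. Since $\delta$ is comparable to $\operatorname{Im}w/(1+|w|^2)$ on each fiber, the growth condition forces $b\in\R$, and then $a=b=0$. So all the spaces $A^p_\alpha(\Omega)$ consist of constants.
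\end{remark}

\section{Necessity of the weights}

\subsection{Extension from hypersurfaces}

The following lemma is an analogue of L\'arusson's extension theorem for covering spaces \cite{Larusson}.

\begin{lemma}\label{extension}
Let $M$ be projective of dimension $n\ge2$, let $A$ be an ample line bundle on $M$, and let $\beta\ge0$. If $d$ is large and $H\in|A^d|$ is smooth, then the restriction $A^2_\beta(\Omega)\to A^2_\beta(\Omega|_H)$ is surjective.
\end{lemma}

\begin{proof}
The group $\Gamma$ acts by bounded operators on the Bergman space of $\B^N$ with weight $(1-|w|^2)^\beta$. Let $E\to M$ be the associated flat Hilbert bundle. Then $A^2_\beta(\Omega)=H^0(M,E)$ and $A^2_\beta(\Omega|_H)=H^0(H,E)$. Patching constant metrics by a partition of unity, we give $E$ a Hermitian metric which is smooth in operator norm. Its curvature is bounded.

Take for $\omega_M$ the curvature form of $A$. For smooth $(0,1)$-forms $\phi$ with values in $E\otimes A^{-d}$, the Bochner--Kodaira--Nakano identity gives
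$$
\|\bar\partial\phi\|^2+\|\bar\partial^*\phi\|^2\ge\big((n-1)d-C\big)\|\phi\|^2,
$$
with $C$ independent of $d$. Neither this identity nor the density of smooth forms in the graph norm requires finite rank. So for large $d$, every smooth $\bar\partial$-closed $(0,1)$-form with values in $E\otimes A^{-d}$ has an $L^2$ primitive.

Let $\sigma$ be a section of $A^d$ defining $H$, and let $f\in H^0(H,E)$. Choose local holomorphic extensions $f_i$ of $f$, and patch them to a smooth section $\tilde f$ by a partition of unity. Then $\tilde f=f_i+\sigma g_i$ with $g_i$ smooth, and the forms $\bar\partial g_i$ define a global closed form. Let $u$ be a primitive of it. Each $u-g_i$ is holomorphic, so $\tilde f-\sigma u=f_i-\sigma(u-g_i)$ is a holomorphic section of $E$ which extends $f$.
\end{proof}

\subsection{The Hardy space}\label{Hardy section}

Let $A^2_{-1}(\Omega)$ be the space of $f\in\mathcal O(\Omega)$ for which the norm of $f(x,\cdot)$ in the Hardy space $H^2(\B^N)$ is locally square integrable on $\widetilde M$. In the situation of \cite{LS} this is the space defined there. Taking boundary values, we regard such an $f$ as a holomorphic map from $\widetilde M$ to $L^2(\partial\B^N,d\sigma)$, where $d\sigma$ is the rotation invariant measure. The next proof is Garnett's integration by parts for harmonic measures \cite{Garnett}, applied with a degenerate metric.

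\begin{lemma}\label{Hardy}
Suppose that there is an equivariant map $h\colon\widetilde M\to\B^N$ which is holomorphic or antiholomorphic and is a submersion at some point. Then $A^2_{-1}(\Omega)=\C$.
\end{lemma}

\begin{proof}
Put $\eta:=\pm h^*\omega_\B\ge0$ and $\Theta:=\eta^{N-1}\wedge\omega_M^{n-N}$, and let
$$
P(x,\xi):=\bigg(\frac{1-|h(x)|^2}{|1-h(x)\cdot\bar\xi|^2}\bigg)^N,\qquad\xi\in\partial\B^N .
$$
The Poisson--Szeg\H o kernel is harmonic for $\omega_\B$, so $dd^c_xP\wedge\Theta=0$. The family of measures $P(x,\cdot)\,d\sigma$ is equivariant. Hence, for $f\in A^2_{-1}(\Omega)$, the smooth $1$-form
$$
\vartheta:=\int_{\partial\B^N}\big(P\,d^c_x|f|^2-|f|^2\,d^c_xP\big)\,d\sigma
$$
descends to $M$. The first order terms in $d\vartheta\wedge\Theta$ cancel, because $\Theta$ has bidegree $(n-1,n-1)$. Stokes' theorem gives
$$
\int_M\bigg(\int_{\partial\B^N}P\,\sqrt{-1}\,\partial_xf\wedge\overline{\partial_xf}\;d\sigma\bigg)\wedge\Theta=0 .
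$$
On the dense open set where $\eta$ has rank $N$, we have $\sqrt{-1}\,\lambda\wedge\bar\lambda\wedge\Theta>0$ for every nonzero $(1,0)$-covector $\lambda$. Thus $f$ does not depend on $x$, and it is a $\rho(\Gamma)$-invariant holomorphic function on $\B^N$. Then $f\circ h$ is a holomorphic or antiholomorphic function on $M$, hence constant. Since the image of $h$ has interior points, $f$ is constant.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{sharp}]
Take a Hermitian form in $N+1$ variables over a totally imaginary quadratic extension of a totally real cubic field, with signatures $(N,1)$, $(N,1)$ and $(N+1,0)$ at the three real places. A torsion-free arithmetic subgroup $\Lambda$ of its special unitary group is a cocompact lattice in $SU(N,1)\times SU(N,1)$. The first projection $\rho\colon\Lambda\to PU(N,1)$ is injective, and it is Zariski dense by Borel's density theorem.

Let $M_{2N}:=(\B^N\times\B^N)/\Lambda$, and consider chains
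$$
M_{2N}\supset M_{2N-1}\supset\cdots\supset M_1
$$
in which each member is a smooth ample divisor in the preceding one. By the Lefschetz theorem $\pi_1(M_n)$ maps onto $\Lambda$, so $\rho$ is Zariski dense on $M_n$. The covering of $M_n$ defined by $\ker\rho$ is a submanifold of $\B^N\times\B^N$. It has no compact analytic subset of positive dimension, so $s(\rho)=n$ on $M_n$. Now (1) follows from Theorem~\ref{main}.

For (2), put $\beta:=2(\alpha+4N)$. By \eqref{inclusions}, $A^p_\alpha\subset A^2_\beta$ for all $p$ over any base of dimension at most $N$. Over $M_{N+1}$ all holomorphic functions are constant. Choose $M_N,M_{N-1},\ldots,M_n$ successively, of degrees so large that Lemma~\ref{extension} applies at each step. Then $A^2_\beta(\Omega|_{M_n})=\C$.

For (3), we have $X=\B^N$ and $r\le N$. If $r<N=s(\rho)$, Proposition~\ref{Liouville} would give $r=N$. So $r=N\ge2$, the harmonic map is holomorphic or antiholomorphic, and Lemma~\ref{Hardy} applies.
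\end{proof}

\end{document}
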